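\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\z}{\mathbf{z}}

\title{Random Utility with I.I.D.\ Shocks Cannot Be Axiomatized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random utility model is characterized by finitely many linear inequalities, even when the choice frequencies of some alternatives are unobservable. Applied work often uses a narrower model, in which utility is a deterministic index plus an i.i.d.\ shock. We show that this model has no axiomatization. On a fixed finite set of alternatives, the set of choice probabilities it generates is not Borel, so no finite or countably infinite system of inequalities characterizes it. In fact, every analytic subset of $[0,1]$ arises by intersecting the model with a polynomial curve. The result holds for complete data and whenever at least two alternatives are observable. We also obtain a dataset with rational entries whose identified set is not Borel, and for which a sharp bound is not the limit of any computable sequence.
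\end{abstract}

\section{Introduction}

Suppose that an analyst knows how often alternatives are chosen from various menus and wants to know whether a model of utility maximization could have produced these numbers. For the random utility model, which allows any distribution over rankings, the answer is classical. Falmagne (1978) shows that complete data are consistent with the model exactly when the Block--Marschak polynomials are nonnegative. Kono, Saito, and Sandroni (2023) find the additional inequalities that are needed when the frequencies of some alternatives are unobservable. They also bound the missing frequencies by solving a network flow problem.

Much empirical work, however, assumes more than a distribution over rankings. The utility of alternative $x$ is written as $v_x+\varepsilon_x$, where $v_x$ is a number and the shocks $\varepsilon_x$ are independent and identically distributed. This is the structure behind Thurstone's (1927) Case V, multinomial logit, and the semiparametric model of Manski (1975). We call it {\it the i.i.d.\ model} when the distribution of the shock is left unspecified. To our knowledge, no counterpart of Falmagne's theorem has been found for it, even with complete data.

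This paper asks, for the i.i.d.\ model, the two questions that Kono, Saito, and Sandroni answer for random utility. What are its exact testable implications? What does it imply about frequencies that are not observed?

Our first result is that the testable implications cannot be written as axioms on choice frequencies. For every sufficiently large finite set of alternatives, the set of datasets consistent with the model is not Borel (Theorem \ref{thm:main}). This excludes finite systems such as Falmagne's. It also excludes infinite schemes such as that of McFadden and Richter (1990), nonlinear inequalities, and all countable logical combinations of such conditions, whether or not they can be checked by an algorithm. The theorem determines the complexity of the model exactly: it is as complicated as any set defined by the phrase ``there exist $v$ and a distribution such that\dots'' can be.

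Our second result concerns missing frequencies. Under random utility, their identified set is a polytope and sharp bounds are values of linear programs. Under the i.i.d.\ model, the identified set can fail to be Borel. Moreover, for one fixed dataset with rational entries, the sharp upper bound on a linear function of the missing frequencies is not the limit of any computable sequence (Theorem \ref{thm:bounds}).

The proof shows that finitely many choice frequencies can force the tail of the shock distribution to record a run of a given program. The requirement that a distribution function tends to one then forces the run to perform a given action infinitely often. The main difficulty is that the data must be written down without knowing the run. We overcome it by cancelling the effect of the run on the data with adjustments elsewhere in the distribution.

\subsection{Motivating Example}

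Let the alternatives be $a,a',a'',c,c'$, and suppose that only the frequencies of $a$ are observable. Write $\rho(D,a)$ for the frequency of $a$ in menu $D$. Suppose that
\[
\begin{gathered}
\rho(\{a,a'\},a)=\rho(\{a,a''\},a)=\tfrac12,\qquad
\rho(\{a,c\},a)=\rho(\{a,c'\},a)=\tfrac13+\epsilon,\\
\rho(\{a,c,c'\},a)=\rho(\{a,a',a'',c\},a)=\tfrac15 .
\end{gathered}
\]
For $\epsilon=0$ these numbers come from the logit model with weights $1,1,1,2,2$. That model has strictly positive Block--Marschak polynomials, so the data are consistent with random utility for all small $\epsilon$.

Now suppose that the data come from the i.i.d.\ model with distribution function $F$, and let $w=v_a-v_c$. The binary frequencies imply that, from the viewpoint of $a$, the alternatives $a',a''$ are copies of $a$ and $c'$ is a copy of $c$ (see Lemma \ref{lem:binary}). Therefore
\[
\int\big(F(t+w)-F(t)^2\big)^2dF(t)=\rho(\{a,c,c'\},a)-2\rho(\{a,a',a'',c\},a)+\tfrac15=0 .
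\]
Thus $F(t+w)=F(t)^2$ on the support of $F$. This gives $\rho(\{a,c\},a)=1/3$, so $\epsilon=0$.

In this example, a few frequencies impose a recursion on $F$ at infinitely many points. We will show that such a recursion can carry out any computation.

\subsection{Related Literature}

Characterizations of random utility go back to Block and Marschak (1960), Falmagne (1978), and McFadden and Richter (1990). Fiorini (2004) introduced the network flow approach, on which Kono, Saito, and Sandroni (2023) build. For arbitrary collections of menus, tests are developed by Kitamura and Stoye (2018), Turansick (2023), and Chang, Saito, and Zhu (2026). Manski (2007) and Kitamura and Stoye (2019) study bounds on counterfactual choices. In all of this work the model is a polytope.

For the i.i.d.\ model, see Luce and Suppes (1965) and Strzalecki (2025). Known necessary conditions include the rank-order property of Manski (1975) and the multiplicative inequality of Sattath and Tversky (1976). Yellott (1977) determines when the model coincides with logit. Two nearby models are tame. On a finite set, Fechnerian binary choice is characterized by the cancellation conditions of Scott (1964). If utilities are independent but otherwise unrestricted, the distributions over rankings form a semialgebraic set (Babson et al., 2024; see also Turvey, 2026), so finitely many polynomial inequalities describe the resulting choice probabilities. Our result is therefore due to the requirement that the utilities be translates of one distribution.

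Scott and Suppes (1958) show that certain measurement theories have no finite universal axiomatization covering all finite sets of alternatives. We fix the set of alternatives and allow infinitely many axioms. Proving that a set is not Borel in order to rule out any concrete description follows the example of Foreman, Rudolph, and Weiss (2011) in ergodic theory.

We borrow two ideas. Forcing structure by making the integral of a square vanish, and balancing the densities that one does not want to reveal, are familiar in the theory of graph limits (Lov\'asz and Szegedy, 2011; Hatami and Norine, 2011; Cooper, Kr\'al', and Martins, 2018). The use of computations that must repeat an action infinitely often follows Harel (1986).

\section{Model}

Let $X$ be a finite set of alternatives. A {\it menu} is a nonempty subset of $X$. A {\it complete dataset} assigns to every menu $D$ and every $x\in D$ a number $\rho(D,x)\ge0$, with $\sum_{x\in D}\rho(D,x)=1$. Given a collection $\D$ of menus and a set $\tilde X\subseteq X$ of {\it observable alternatives}, the analyst sees $\rho$ on
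\[
\M=\{(D,x)\mid D\in\D,\ x\in D\cap\tilde X\}.
\]
We call a vector in $\R_+^{\M}$ a {\it dataset}. It is {\it RU-rationalizable} if it is generated by a probability distribution over rankings of $X$.

\subsection{I.I.D.\ Rationalization}

\begin{definition}
An {\it i.i.d.\ representation} of a dataset $\rho$ is a vector $v\in\R^X$ and a continuous distribution function $F$ such that, for all $(D,x)\in\M$,
\begin{equation}\label{eq:iid}
\rho(D,x)=\int\prod_{y\in D\setminus x}F(t+v_x-v_y)\,dF(t).
\end{equation}
It is {\it regular} if $F$ has a continuous and everywhere positive density. The set of datasets with an i.i.d.\ representation is denoted by $\I(\M)$.
\end{definition}

The right-hand side of (\ref{eq:iid}) is the probability that $v_x+\varepsilon_x$ is the highest utility in $D$. Continuity of $F$ rules out ties.

\subsection{Axiomatizations}

We use a generous notion of axiom. Start from all inequalities $f(\rho)\ge0$ with $f$ continuous, and close under negation and countable conjunction. An {\it axiomatization} of a set of datasets is a condition of this kind that holds exactly on the set. Thus a set has an axiomatization if and only if it is Borel.

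This notion covers statements such as ``for every finite sequence of menus, an inequality holds.'' It also covers statements such as ``there is $u\in\R^k$ with $f_i(\rho,u)\ge0$ for all $i$,'' where the $f_i$ are continuous, since these define countable unions of compact sets. The existence of a network flow is an example.

A set is {\it analytic} if it is a continuous image of a complete separable metric space. It is {\it complete analytic} if, in addition, every analytic subset of the Cantor space is its preimage under some continuous map. Such a set is not Borel (Kechris, 1995). A set $U\subseteq[0,1]^2$ is {\it effectively analytic} if there is a computable predicate $\Phi$ such that, for all $\alpha,\lambda\in[0,1]$ and all binary expansions $\bar\alpha,\bar\lambda$ of them,
\begin{equation}\label{eq:normal}
(\alpha,\lambda)\in U\iff \exists\beta\in\mathbf N^{\mathbf N}\ \forall k\ \ \Phi(\bar\alpha|k,\bar\lambda|k,\beta|k).
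\end{equation}
Here $|k$ denotes the first $k$ terms. Effectively analytic subsets of $[0,1]$ and of $\mathbf N$ are defined in the same way, and the class is also called $\Sigma^1_1$. A $\Sigma^1_1$ set of finite objects is {\it $\Sigma^1_1$-complete} if every $\Sigma^1_1$ set of integers reduces to it by a computable map.

\section{Main Results}

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that the following holds whenever $|X|\ge n_0$, $\D$ consists of all menus, and at least two alternatives are observable.

(a) For every analytic set $A\subseteq[0,1]$, there are RU-rationalizable complete datasets $\rho_\lambda$, $\lambda\in[0,1]$, whose entries are polynomials in $\lambda$, such that
\begin{itemize}
\item[(i)] if $\lambda\in A$, then $\rho_\lambda$ has a regular i.i.d.\ representation; and
\item[(ii)] if $\lambda\notin A$, then the restriction of $\rho_\lambda$ to $\M$ has no i.i.d.\ representation.
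\end{itemize}

(b) The set $\I(\M)$ is complete analytic. In particular, it has no axiomatization. The set of its points with rational entries is $\Sigma^1_1$-complete.
\end{theorem}

Taking $\tilde X=X$ gives the result for complete data. The gap between (i) and (ii) makes the conclusion insensitive to several modeling choices. There is no axiomatization for any class of continuous shock distributions that contains the regular ones. There is also none if the analyst knows $v$, for a suitable $v$: the proof of (i) uses one vector $v$ for all $\lambda$, while (ii) excludes every $v$.

Statement (b) says much more than that no algorithm decides the model. An undecidable model may still be characterized by an infinite list of inequalities, each violation being detected by one of them. Here no such list exists.

\subsection{Implication for testing}

The theorem concerns exact characterizations. Approximate testing remains possible.

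\begin{proposition}\label{prop:approx}
Given $X$ and a rational $\eta>0$, one can compute a finite set of complete datasets with i.i.d.\ representations such that every complete dataset with an i.i.d.\ representation is within $\eta$ of one of them in every entry.
\end{proposition}

Thus the distance from a dataset to the model can be computed to any accuracy. What cannot be described is which datasets at distance zero belong to the model. Section \ref{sec:bounds} shows that this distinction affects the numerical value of sharp bounds.

\subsection{Intuition of the proof}

Both theorems follow from the next proposition. Write $U_\alpha=\{\lambda\mid(\alpha,\lambda)\in U\}$.

\begin{proposition}\label{prop:key}
Let $U\subseteq[0,1]^2$ be effectively analytic. There is $n_0$ such that, for every $X$ with $|X|\ge n_0$ and all distinct $a,b\in X$, there are
\begin{itemize}
\item a collection $\D_0$ of menus,
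\item linear functions $\Lambda_1,\Lambda_2$ of the frequencies of $a$, with rational coefficients, and
\item RU-rationalizable complete datasets $\rho_{\alpha,\lambda}$, $(\alpha,\lambda)\in[0,1]^2$, whose entries are polynomials in $(\alpha,\lambda)$ with rational coefficients,
\end{itemize}
with the following properties.
\begin{itemize}
\item[(i)] If $\lambda\in U_\alpha$, then $\rho_{\alpha,\lambda}$ has a regular i.i.d.\ representation.
\item[(ii)] $\Lambda_1(\rho_{\alpha,\lambda})=\lambda$ and $\Lambda_2(\rho_{\alpha,\lambda})=\lambda^2$. On $\D_0$, the dataset $\rho_{\alpha,\lambda}$ does not depend on $\lambda$.
\item[(iii)] Let $\rho'$ be a complete dataset with an i.i.d.\ representation. Suppose that it agrees with $\rho_{\alpha,\lambda}$ either {\rm(H1)} on all frequencies of $a$ and $b$, or {\rm(H2)} on all menus in $\D_0$. Then $\Lambda_1(\rho')$ and $\Lambda_2(\rho')$ are the first two moments of a random variable that lies in $U_\alpha$ almost surely.
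\end{itemize}
\end{proposition}

The proof, in Appendix \ref{app:key}, has four ingredients.

{\it Windows.} We use many alternatives at each of the utility levels $0,-1,-2,\dots$. The frequencies of $a$ then reveal the integral of every polynomial of bounded degree in the window $(F(t),F(t+1),F(t+2),\dots)$. As in the example, the data can force a polynomial equation on all windows.

{\it Programs.} We divide the right tail into blocks and store one configuration of a program in each block, as small deviations from a geometric tail. The equation says that consecutive blocks contain consecutive configurations. The program guesses the sequence $\beta$ in (\ref{eq:normal}) and sends a signal each time it verifies one more instance of $\Phi$.

{\it Exhaustion of mass.} An equation on windows cannot by itself require infinitely many signals, since the program might wait forever. We therefore place a reserve of probability mass in the tail and let each signal release half of it. Because $F(t)\to1$, the whole reserve must be released. This is the step that takes us beyond the Borel sets.

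{\it Compensation.} The run affects the choice frequencies, and we do not know the run. We give the program a timer that permits it to stop, and we flag one initial configuration in which the timer is off. Every unflagged infinite run is a limit of finite runs with long timers. Since the space of datasets is finite-dimensional, the effect of any such run can be cancelled by adjusting the amplitudes of finitely many fixed finite runs. Only the effect of the flag remains, and it is a known polynomial.

\section{Bounds for Unobservable Choice Probabilities}\label{sec:bounds}

Suppose now that all alternatives are observable but only the menus in some collection $\D_0$ are observed. The {\it identified set} $\Gamma(\rho)$ consists of the complete datasets that have an i.i.d.\ representation and agree with $\rho$ on $\D_0$. The {\it sharp bounds} on a linear function $\Lambda$ of the choice frequencies are its infimum and supremum over $\Gamma(\rho)$.

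\begin{theorem}\label{thm:bounds}
There are a finite set $X$, a collection $\D_0$ of menus, and a linear function $\Lambda$ with rational coefficients such that the following holds.

(a) For every nonempty analytic set $A\subseteq[0,1]$, there are a dataset $\rho$ on $\D_0$ and a polynomial curve $\lambda\mapsto\rho_\lambda$ of complete datasets extending $\rho$ such that $\rho_\lambda\in\Gamma(\rho)$ if and only if $\lambda\in A$. The sharp bounds on $\Lambda$ are $\inf A$ and $\sup A$.

(b) There is a dataset $\rho$ on $\D_0$ with rational entries for which $\Gamma(\rho)$ is nonempty and not Borel, and the sharp upper bound on $\Lambda$ is not the limit of any computable sequence of rational numbers.

Both statements remain true if only regular representations are allowed.
\end{theorem}

In (b) the model is correctly specified and the data are known exactly. Even so, no algorithmic sequence of inner approximations, outer approximations, or sieves converges to the sharp bound, at any rate of convergence.

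\section{Concluding Remark}

Random utility is described by linear inequalities, and independent random utility by polynomial inequalities. Requiring the utilities to be translates of a single distribution produces a model with no axiomatization, and its sharp bounds can be out of computational reach. An analyst who uses this model must in general settle for necessary conditions or approximate tests, or restrict the shock distribution further.

The number $n_0$ in our proof is large, and we have not tried to reduce it. The proof does not cover binary menus alone or a single observable alternative. It also uses shocks whose tails can be arbitrarily heavy, so it does not apply to classes such as the log-concave distributions.

\appendix
\section*{Appendix}

\section{Proof of Proposition \ref{prop:key}}\label{app:key}

\subsection{The program}

A {\it configuration} consists of a state from a finite set of integers, finitely many counters with nonnegative integer values, and real numbers $g,h,r$. A {\it program} is a finite list of instructions. Each instruction specifies a current state, a next state, and one of the following operations:
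\begin{itemize}
\item do nothing;
\item add one to a counter, subtract one from a counter (possible only if it is positive), or test a counter for zero (possible only if it is zero);
\item {\it read} a specified digit $i\in\{0,1\}$ from $g$, that is, replace $g$ by $2g-i$ (possible only if the result lies in $[0,1]$), or do the same for $h$;
\item {\it load}, that is, replace $h$ by an arbitrary real number;
\item {\it signal}, that is, replace $r$ by $r/2$.
\end{itemize}
Several instructions may apply in the same state. A {\it run on input $\alpha$} starts in a fixed state, with zero counters and $(g,h,r)=(\alpha,0,1)$. It is {\it accepting} if it is infinite and $r\to0$.

Counter programs can evaluate any computable predicate (Minsky, 1967). Fix a program that acts as follows. Its first six instructions are fixed; the fourth loads a number and the others do nothing. It then repeats the following round. It reads one digit from $g$ and one from $h$, guesses an integer by increasing a counter some number of times, and evaluates $\Phi$ on the three strings obtained so far. If $\Phi$ is true, it signals and begins the next round. Otherwise no instruction applies.

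An infinite sequence of digits can be read from a number exactly when it is a binary expansion of that number. By (\ref{eq:normal}),
\begin{equation}\label{eq:accept}
\text{there is an accepting run on input $\alpha$ that loads $\lambda$}\iff\lambda\in U_\alpha .
\end{equation}

A {\it record} of a configuration is a vector $z\in\R^d$. It lists the state, the number $e=1/(k+1)$ for each counter with value $k$, the numbers $g,h,r$, and six further coordinates: witnesses $\omega_1,\dots,\omega_4$, a {\it timer} $\tau$, and a {\it flag} $\sigma$.

Each instruction is expressed by polynomial equations in a pair $(z,z')$. Adding one is $e'(1+e)=e$. Subtracting one is $e'(1-e)=e$, which has no solution when the counter is zero. The zero test is $e=e'=1$. Reading $i$ from $g$ is
\[
g'=2g-i,\qquad g'(1-g')={\omega_1'}^2+\dots+{\omega_4'}^2,
\]
and likewise for $h$. Signaling is $r'=r/2$. The equations also fix the two states, keep the rest of the configuration unchanged, and require $\tau'=2\tau$. The flag is unrestricted, as are the witnesses except as displayed.

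Let $R(z,z')\ge0$ be the product, over instructions, of the sum of squares of their equations. If $z$ is a record of a configuration and $R(z,z')=0$, then $z'$ is a record of a successor. Conversely, every accepting run has a sequence of records with $R(z_k,z_{k+1})=0$, $\tau_k=\sigma_k=0$, and zero witnesses except after reading steps. We call such a sequence an {\it accepting sequence}. The coordinates of all accepting sequences are bounded by one constant.

An {\it episode} is a finite sequence $z_0,\dots,z_T$ of rational vectors with $R(z_k,z_{k+1})=0$ for $k<T$, all flags zero, and $\tau_T=1$.

\begin{lemma}\label{lem:episode}
For every accepting sequence $(z_k)$ and every $T$, there is an episode $z_0^T,\dots,z_T^T$ with $r_k^T=r_k$, $\tau_k^T=2^{k-T}$, and all other coordinates within $2^{-T}$ of those of $z_k$.
\end{lemma}

\begin{proof}
The digits read from $g$ in the first $T$ steps can be read from every number in a closed dyadic interval containing the input. The same holds for the loaded number. Replace both numbers by nearby rationals in these intervals, and follow the same instructions. At a reading step, the witnesses must lie on a sphere in $\R^4$ whose squared radius is rational and close to the original one. This sphere has a rational point by Lagrange's four-square theorem, so its rational points are dense by stereographic projection. Choose one near the original witnesses. Finally, set $\tau_k^T=2^{k-T}$.
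\end{proof}

\subsection{Windows and alternatives}

Let $B=20(d+3)$. For $\zeta=(\zeta_0,\dots,\zeta_B)$, define the {\it readings}
\[
\begin{gathered}
Y_j=2\zeta_{j+2}-7\zeta_{j+1}+7\zeta_j-2\zeta_{j-1},\qquad \mu=Y_{10},\qquad \nu=Y_{20},\\
\ell=1+\zeta_0-2\zeta_1,\qquad \kappa=2(\zeta_1-\zeta_0),\qquad Z=\big(Y_{20(i+1)}/\mu\big)_{i=1}^d,
\end{gathered}
\]
the last one when $\mu\ne0$. Note that $\ell+\kappa=1-\zeta_0$. We write $r,\tau,\sigma$ for the corresponding coordinates of $Z$.

A {\it window} is a vector $\xi=(\xi_0,\dots,\xi_{5B})$. Its {\it segment $k$} is $(\xi_{kB},\dots,\xi_{(k+1)B})$, for $0\le k\le4$. Unprimed readings of a window refer to segment $0$ and primed readings to segment $1$. The one exception is that we put $Z'=(2^BY'_{20(i+1)}/\mu)_{i=1}^d$, which is the usual reading of segment $1$ when $\mu'=2^{-B}\mu$. A window is {\it active} if $\mu\nu\ne0$.

Let $z^\alpha$ be the record of the initial configuration on input $\alpha$, with zero witnesses, $\tau=0$, and $\sigma=1$. For a number $\theta>0$ to be chosen later, define
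\[
\begin{aligned}
Q_\alpha={}&\sigma^2\Big(\|Z-z^\alpha\|^2+(\ell-\theta)^2\Big)+(\tau-1)^2\Big(R(Z,Z')+(\ell'r-\ell r')^2\\
&\quad+(\mu'-2^{-B}\mu)^2+(\nu'-2^{-B}\nu)^2+(\kappa'-2^{-B}\kappa)^2\Big).
\end{aligned}
\]
Let $m\ge1$ bound the degree of $Q_\alpha$ in $(Z,Z')$, and put
\[
P_\alpha=\nu^2\mu^{2m}Q_\alpha,\qquad G=(\mu^2\nu\sigma)^2 .
\]
These are nonnegative polynomials in segments $0$ and $1$. The polynomial $P_\alpha$ vanishes exactly when the window is inactive or $Q_\alpha=0$. The polynomial $G$ is positive exactly when the window is active and $\sigma\ne0$.

Let $H=2^{4B}Y/\mu$, where $Y$ is the numerator of the $h$-coordinate of $Z$, evaluated on segment $4$. Then $GH$ and $GH^2$ are polynomials. Choose $N$, independent of $\alpha$ and $\theta$, that bounds the degrees of all these polynomials.

Put $n_0=(5B+1)(N+1)$. Give each $x\in X$ a {\it type} $j(x)\in\{0,\dots,5B\}$, so that each type has at least $N+1$ alternatives, $j(a)=0$, and $j(b)=B$. Let $\D_0$ consist of the menus in which any two types differ by at most $2B$.

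For each monomial $\prod_j\xi_j^{m_j}$ of degree at most $N$, fix a menu $D$ consisting of $a$ and $m_j$ other alternatives of type $j$, for each $j$. Associate with the monomial the function $\rho\mapsto\rho(D,a)$. Extending linearly gives a linear function $\Lambda[P]$ for every polynomial $P$ of degree at most $N$. The functions $\Lambda[P_\alpha]$ and $\Lambda[G]$ involve only menus in $\D_0$.

\subsection{Writing records into a distribution}

Let $\Theta$ be the distribution function with density $\max\{0,1-|t|\}$. For a summable real sequence $p=(p_j)_{j\in\mathbf Z}$, define
\[
F_p(t)=\sum_jp_j\Theta(t-j),\qquad
\rho[p](D,x)=\int F_p'(t+j(x))\prod_{y\in D\setminus x}F_p(t+j(y))\,dt,
\]
and let $W_p(t)=(F_p(t+j))_{j=0}^{5B}$. Let $p^0_j=2^{-|j|}/3$ and $\Delta(q)=\rho[p^0+q]-\rho[p^0]$. We record some elementary facts.

\begin{lemma}\label{lem:basic}
(a) The map $p\mapsto\rho[p]$ is Lipschitz on bounded subsets of $\ell^1$.

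(b) If $\sum_jp_j=1$, then $\rho[p]$ sums to one on every menu, and
\[
\Lambda[P](\rho[p])=\int P(W_p(t))F_p'(t)\,dt .
\]
Moreover, $\rho[p](\{x,y\},x)$ depends only on $j(y)-j(x)$, and equals $1/2$ when the types are equal. If in addition all $p_j>0$, then $F_p$ and $v_x=-j(x)$ form a regular representation of $\rho[p]$.

(c) The entries of $\rho[p^0]$ are rational. On sequences $q$ with sum zero and support in a given finite set, $\Delta(q)$ is a polynomial with rational coefficients.

(d) If $F_q$ and $F_{q'}$ vanish outside intervals more than $5B$ apart, then $\Delta(q+q')=\Delta(q)+\Delta(q')$.
\end{lemma}

\begin{proof}
Statement (a) follows from multilinearity, $|F_p|\le\|p\|_1$, and $\int|F_p'|\le\|p\|_1$.

In (b), the integrands for a menu $D$ add up to the derivative of $\prod_{y\in D}F_p(t+j(y))$. The other claims follow from the definitions and a change of variable, because $F_p'$ is the linear interpolation of $p$.

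For (c), on each interval between consecutive integers $F_{p^0}$ is a polynomial with rational coefficients. Also,
\begin{equation}\label{eq:tail}
1-F_{p^0}(t+1)=\tfrac12\big(1-F_{p^0}(t)\big)\quad(t\ge0),\qquad F_{p^0}(t-1)=\tfrac12F_{p^0}(t)\quad(t\le0).
\end{equation}
Hence each entry of $\rho[p^0]$ is a finite sum of rational numbers and rational geometric series. For $q$ as in (c), $F_q$ has bounded support, so $\Delta(q)$ is a sum of finitely many integrals of polynomials over unit intervals.

Statement (d) holds because the integrand at $t$ depends only on $F_p$ near $[t,t+5B]$.
\end{proof}

Let $\z=(z_0,z_1,\dots)$ be a finite sequence in $\R^d$, or a bounded infinite sequence whose $r$-coordinates decrease to zero. If $\z$ ends with $z_T$, put $r_{T+1}=0$. For an integer $n\ge40$, the {\it encoding} $q(\z,n)$ is the sequence with the following entries, and zeros elsewhere. It has mass $-r_0$ at $n-20$. For each index $k$ of $\z$, it has a {\it block} of masses:
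\[
\begin{array}{l|l}
\text{site}&\text{mass}\\ \hline
n+kB+10\ \text{ and }\ n+kB+20&2^{-kB}\text{ each}\\
n+kB+20(i+1),\quad 1\le i\le d&2^{-kB}z_{k,i}\\
n+kB+20(d+2)&\text{the amount that makes the block total }r_k-r_{k+1}.
\end{array}
\]
The total mass is zero. The first two sites of a block are its {\it markers}. Any two sites are at least $20$ apart, unless they are the markers of one block. We call several encodings {\it separated} if their sites lie in intervals more than $6B$ apart.

Put $\gamma(s)=2\Theta(s+2)-7\Theta(s+1)+7\Theta(s)-2\Theta(s-1)$. This function vanishes outside $(-3,2)$ and is not identically zero.

\begin{lemma}\label{lem:read}
Let $p=p^0+\sum_i\theta_iq(\z^i,n_i)$, with finitely many separated encodings. The window $W_p(t)$ is active if and only if $t=n_i+kB+s$, where $k$ is an index of $\z^i$ and $\theta_i\gamma(s)\ne0$. In that case,
\[
\mu=\nu=\theta_i2^{-kB}\gamma(s),\qquad Z=z^i_k,\qquad \ell=\theta_ir^i_k,\qquad \kappa=1-F_{p^0}(t).
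\]
Moreover, $P_\alpha(W_p(t))=0$ if both of the following hold:
\begin{itemize}
\item $\sigma^i_k=0$, or $z^i_k=z^\alpha$ and $\theta_i=\theta$;
\item $\tau^i_k=1$, or $z^i_{k+1}$ exists and $R(z^i_k,z^i_{k+1})=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Y_j(W_p(t))=y(t+j)$, where $y(t)=\sum_lp_l\gamma(t-l)$. Since $2p^0_{l+1}-5p^0_l+2p^0_{l-1}$ equals $0$ for $l\neq0$ and $-1$ for $l=0$, the contribution of $p^0$ to $y(t)$ is $\Theta(t)-\Theta(t+1)$. This vanishes outside $(-2,1)$. Thus $y(t)\ne0$ requires $t-l\in(-3,2)$, where $l$ is a site or $0$.

If $y(t+10)y(t+20)\ne0$, the two corresponding values of $l$ differ by more than $5$ and less than $15$. They are therefore the markers of a block, and $t=n_i+kB+s$ with $s\in(-3,2)$. At such a point, exactly one site contributes to each of $\mu$, $\nu$, and the numerators of $Z$. This gives the criterion for activity and the first two formulas.

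No site is within distance one of $t$ or $t+1$, and the added masses to their left sum to $-\theta_ir^i_k$. Hence $F_p=F_{p^0}-\theta_ir_k^i$ at both points, and (\ref{eq:tail}) gives the formulas for $\ell$ and $\kappa$.

Segment $1$ of $W_p(t)$ is segment $0$ of $W_p(t+B)$. The last claim follows by substituting the formulas for $k$ and $k+1$ into $Q_\alpha$, using (\ref{eq:tail}) and the fact that $z^\alpha$ has $r=1$.
\end{proof}

\subsection{Compensation}

Let $L_n$ be the linear span of the vectors $\Delta(u\,q(\z,n'))$, where $\z$ is an episode, $n'\ge n$, and $u\in\R$. These spaces are finite-dimensional and decrease with $n$. Hence there are $n_*\geq 40$ and a space $L$ such that $L_n=L$ for all $n\ge n_*$. By Lemma \ref{lem:basic}(c), $L$ is spanned by rational vectors.

\begin{lemma}\label{lem:slack}
There are separated encodings $q^1,\dots,q^k$ of episodes, a rational vector $\bar\Delta\in L$, and $\eta>0$ with the following property. Every vector in $L$ at distance less than $\eta$ from $\bar\Delta$ equals $\Delta(\sum_i\theta_iq^i)$ for some amplitudes $\theta_i$ such that $p^0+\sum_i\theta_iq^i$ is strictly positive.
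\end{lemma}

\begin{proof}
We choose encodings $q^i$ and amplitudes $u_i$ one at a time, so that the vectors $\frac{d}{du}\Delta(uq^i)|_{u=u_i}$ lie in $L$ and are linearly independent.

Suppose that the vectors chosen so far span a proper subspace $L'$ of $L$. Since $L_n=L$ for all large $n$, there is an encoding $q$ of an episode, placed beyond $n_*$ and separated from the earlier ones, such that the polynomial $u\mapsto\Delta(uq)$ does not take all its values in $L'$. This polynomial vanishes at zero. Its derivative therefore lies outside $L'$ at arbitrarily small $u$. Choose such a $u$ for which $p^0+uq$ is positive.

After $\dim L$ steps, Lemma \ref{lem:basic}(d) and the inverse function theorem show that the map $(\theta_i)\mapsto\Delta(\sum_i\theta_iq^i)$ sends small neighborhoods of $(u_i)$ onto open subsets of $L$. Rational vectors are dense in $L$, so we can choose $\bar\Delta$ and $\eta$.
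\end{proof}

Let $p^*$ be a positive sequence given by the lemma for the vector $\bar\Delta$ itself. Then $\rho[p^*]=\rho[p^0]+\bar\Delta$ is rational. Fix $n\ge n_*$ so large that any encoding at $n$ is separated from $q^1,\dots,q^k$.

\begin{lemma}\label{lem:limit}
If $\z$ is an accepting sequence, then $\Delta(u\,q(\z,n))\in L$ for all $u\in\R$.
\end{lemma}

\begin{proof}
Take the episodes $\z^T$ of Lemma \ref{lem:episode}. For a constant $C$,
\[
\|q(\z^T,n)-q(\z,n)\|_1\le C\Big(\sum_{k\le T}2^{-kB}2^{k-T}+\sum_{k>T}2^{-kB}+r_{T+1}\Big)\longrightarrow0 .
\]
The claim follows from Lemma \ref{lem:basic}(a), because $L$ is closed.
\end{proof}

\subsection{The datasets and statements (i) and (ii)}

Consider the first seven records $z_0,\dots,z_6$ of a run on input $\alpha$ that loads $\lambda$, with zero witnesses, timers, and flags. They are affine in $(\alpha,\lambda)$, and $\lambda$ first appears in $z_4$. Let $\check q$ be their encoding at $n$. Let $\hat q$ be the encoding obtained after setting $\sigma_0=1$, so that $z_0=z^\alpha$. Define
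\begin{equation}\label{eq:data}
\rho_{\alpha,\lambda}=\rho[p^*]+\rho[p^0+\theta\hat q]-\rho[p^0+\theta\check q].
\end{equation}
We choose $\theta>0$ rational and small enough for the following three conditions.
\begin{itemize}
\item[(C1)] For all $(\alpha,\lambda)\in[0,1]^2$, the Block--Marschak polynomials of $\rho_{\alpha,\lambda}$ are positive and $\rho_{\alpha,\lambda}(\{a,b\},a)>1/2$.
\item[(C2)] For every accepting sequence $\z$, we have $\|\Delta(\theta q(\z,n))\|<\eta$.
\item[(C3)] For every accepting sequence $\z$, with or without its first flag set to one, $p^0+\theta q(\z,n)$ is positive.
\end{itemize}
Condition (C1) can be met because $\rho[p^*]$ has these properties: it gives positive probability to every ranking, and $v_a>v_b$. Condition (C2) can be met because the encodings are uniformly bounded in $\ell^1$. For (C3), since $r_k\ge r_{k+1}$, every mass in block $k$ is at least $-C2^{-kB}$ for a constant $C$, while $p^0$ is at least $2^{-n-(k+1)B}/3$ on that block. The only other mass is $-1$, at the fixed site $n-20$.

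By Lemma \ref{lem:basic}, the entries of $\rho_{\alpha,\lambda}$ are polynomials with rational coefficients and sum to one on each menu. By (C1) and Falmagne's theorem, $\rho_{\alpha,\lambda}$ is an RU-rationalizable complete dataset. Its binary frequencies depend only on differences of types, and equal $1/2$ for equal types.

We use the following observation three times. Setting $\sigma_0=1$ changes two masses in block $0$ by opposite amounts. It therefore changes $F_p$ only on $(n,n+B-10)$.

\medskip\noindent{\bf Proof of (i).} Let $\lambda\in U_\alpha$. By (\ref{eq:accept}), there is an accepting sequence that begins with $z_0,\dots,z_6$. Let $q^-$ be its encoding at $n$, and let $q^+$ be the encoding after setting $\sigma_0=1$.

The integrands defining $\Delta(\theta q^+)$ and $\Delta(\theta q^-)$ can differ only for $t\in(n-5B,n+B)$. There they depend only on masses in blocks $0,\dots,5$ and to their left, which are determined by $z_0,\dots,z_6$. Hence
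\[
\Delta(\theta q^+)-\Delta(\theta q^-)=\Delta(\theta\hat q)-\Delta(\theta\check q).
\]
By Lemmas \ref{lem:slack} and \ref{lem:limit} and (C2), there are amplitudes with $\Delta(\sum_i\theta_iq^i)=\bar\Delta-\Delta(\theta q^-)$. The sequence $p=p^0+\sum_i\theta_iq^i+\theta q^+$ is positive by (C3) and sums to one. By Lemma \ref{lem:basic}(d),
\[
\rho[p]=\rho[p^0]+\bar\Delta-\Delta(\theta q^-)+\Delta(\theta q^+)=\rho_{\alpha,\lambda}.
\]
This gives a regular representation. \hfill$\square$

\medskip\noindent{\bf Proof of (ii).} For a menu in $\D_0$, after a change of variable the integrand at $t$ depends only on $F_p$ near $[t,t+2B]$. The difference of the last two terms in (\ref{eq:data}) then depends only on masses in blocks $0,1,2$ and to their left. These do not involve $\lambda$.

By Lemma \ref{lem:read}, $G$ vanishes on all windows of $p^*$ and of $p^0+\theta\check q$. For $p^0+\theta\hat q$, it is positive exactly at $t=n+s$ with $\gamma(s)\ne0$. At those points $G=(\theta\gamma(s))^6$, $H=\lambda$, and the density equals $F_{p^0}'(t)$. Thus
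\begin{equation}\label{eq:G}
\Lambda[GH^i](\rho_{\alpha,\lambda})=c\lambda^i\quad(i=0,1,2),\qquad
c=\int(\theta\gamma(s))^6F'_{p^0}(n+s)\,ds>0 .
\end{equation}
The constant $c$ is rational. Define $\Lambda_i=\Lambda[GH^i]/c$ for $i=1,2$. \hfill$\square$

\medskip
We will also need
\begin{equation}\label{eq:P}
\Lambda[P_\alpha](\rho_{\alpha,\lambda})=0 .
\end{equation}
To see this, use Lemmas \ref{lem:basic}(b) and \ref{lem:read}. The polynomial $P_\alpha$ vanishes on all windows of $p^*$. For each of the other two sequences in (\ref{eq:data}), it vanishes on inactive windows and on the active windows of block $0$. The remaining active windows have $t>n+B-3$. There the two sequences have the same windows and the same density, so their contributions cancel.

\subsection{Proof of statement (iii)}

Let $(v,F)$ represent $\rho'$, and let $S$ be the support of $F$. Call $u$ a {\it plateau value} if $F^{-1}(u)$ contains more than one point. There are countably many plateau values. If $F(t)$ is not one of them, then $t\in S$. We use the convention $\rho'(\{x,x\},x)=\int F\,dF=1/2$.

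\begin{lemma}\label{lem:binary}
If $\rho'(\{x,y\},x)=\rho'(\{x',y'\},x')$, then $F(t+v_x-v_y)=F(t+v_{x'}-v_{y'})$ for all $t\in S$. In particular, $\rho'(\{x,y\},x)=1/2$ implies $v_x=v_y$.
\end{lemma}

\begin{proof}
The two functions of $t$ are continuous, one is everywhere at least the other, and their integrals against $dF$ are equal. For the second claim, take $x'=y'$ and a point $t$ at which $F(t)$ is not a plateau value.
\end{proof}

Choose an alternative $x_j$ of each type $j$, with $x_0=a$ and $x_B=b$. Put
\[
w_j=v_a-v_{x_j},\qquad \delta=w_B,\qquad W(t)=(F(t+w_j))_{j=0}^{5B}.
\]
We do not assume that the $w_j$ are equally spaced. By (C1), $\delta>0$.

\medskip\noindent{\bf Step 1:} {\it $P_\alpha(W(t))=0$ for all $t\in S$, and $\int G(W(t))\,dF(t)=c$.}

If $y$ has type $j$, then $F(t+v_a-v_y)=F(t+w_j)$ on $S$. Under (H1), apply Lemma \ref{lem:binary} to the pairs $(a,y)$ and $(a,x_j)$. Under (H2), the lemma gives $v_y=v_{x_j}$. It follows that
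\begin{equation}\label{eq:moment}
\Lambda[P](\rho')=\int P(W(t))\,dF(t)
\end{equation}
for every $P$ of degree at most $N$. Under either hypothesis, $\rho'$ and $\rho_{\alpha,\lambda}$ give the same values to $\Lambda[P_\alpha]$ and $\Lambda[G]$. The step follows from (\ref{eq:G}) and (\ref{eq:P}), because $P_\alpha(W(t))$ is continuous and nonnegative.

\medskip\noindent{\bf Step 2:} {\it If $t+\delta\in S$, then}
\begin{equation}\label{eq:shift}
F(t+\delta+w_j)=F(t+w_{B+j})
\end{equation}
{\it for $0\le j\le B$. Under {\rm(H1)}, this holds for $0\le j\le4B$.}

Apply Lemma \ref{lem:binary} to the pairs $(a,x_j)$ and $(b,x_{B+j})$ at the point $t+\delta$.

\medskip
Call $t\in S$ {\it good} if $G(W(t))>0$ and none of the numbers
\[
1-\theta2^{-i}-2^{-kB}\big(1-F(t)-\theta\big),\qquad i,k\ge0,
\]
is a plateau value. The second requirement excludes countably many values of $F(t)$, and $F(t)$ is uniformly distributed under $dF$. Hence the probability measure $c^{-1}G(W(t))\,dF(t)$ is concentrated on good points. Fix a good $t$, and let $t_k=t+k\delta$.

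\medskip\noindent{\bf Step 3:} {\it The readings $Z(W(t_k))$, $k\ge0$, are records of an accepting run on input $\alpha$.}

We show by induction that $t_k\in S$, that $W(t_k)$ is active, and that the readings $Z$ up to index $k$ are records of a run with zero timers. We also show that, at $t_k$,
\begin{equation}\label{eq:induct}
\ell=\theta r_k,\qquad \kappa=2^{-kB}\big(1-F(t)-\theta\big).
\end{equation}
For $k=0$, the window is active and $\sigma\ne0$. Step 1 gives $Z=z^\alpha$ and $\ell=\theta$. Then $\ell+\kappa=1-F(t)$ gives (\ref{eq:induct}).

Suppose that the claims hold for $k$. Since $Q_\alpha(W(t_k))=0$ and $\tau=0$, we have
\[
\mu'=2^{-B}\mu\ne0,\quad \nu'=2^{-B}\nu\ne0,\quad R(Z,Z')=0,\quad \ell'r=\ell r',\quad \kappa'=2^{-B}\kappa .
\]
Thus $Z'$ is a record of a successor configuration, with zero timer. Its coordinate $r_{k+1}$ is of the form $2^{-i}$, and $\ell'=\theta r_{k+1}$ because $r_k\ne0$. The first coordinate of segment $1$ is
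\[
F(t_{k+1})=1-\ell'-\kappa'=1-\theta r_{k+1}-2^{-(k+1)B}\big(1-F(t)-\theta\big).
\]
Since $t$ is good, this is not a plateau value. Hence $t_{k+1}\in S$. By Step 2, segment $0$ of $W(t_{k+1})$ equals segment $1$ of $W(t_k)$. This completes the induction.

Finally, $t_k\to\infty$, so $\ell+\kappa=1-F(t_k)\to0$. By (\ref{eq:induct}), $r_k\to0$, and the run is accepting.

\medskip\noindent{\bf Step 4:} {\it $H(W(t))\in U_\alpha$.}

We first show that segment $4$ of $W(t)$ equals segment $0$ of $W(t_4)$. Under (H1), apply (\ref{eq:shift}) four times, using $t_1,\dots,t_4\in S$.

Under (H2), apply Lemma \ref{lem:binary} to the pairs $(a,b)$ and $(x_{kB},x_{(k+1)B})$ at the point $t$, for $0\le k\le3$. This gives $F(t_1)=F(t+w_{(k+1)B}-w_{kB})$. Since $F(t_1)$ is not a plateau value, $w_{(k+1)B}-w_{kB}=\delta$, and so $w_{4B}=4\delta$. Now apply the lemma to the pairs $(a,x_j)$ and $(x_{4B},x_{4B+j})$ at the point $t_4$. It gives $F(t_4+w_j)=F(t+w_{4B+j})$ for $0\le j\le B$, as required.

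By Step 3, $\mu(W(t_4))=2^{-4B}\mu(W(t))$. Hence $H(W(t))$ is the $h$-coordinate of $Z(W(t_4))$, which is the number loaded by the run. It lies in $U_\alpha$ by (\ref{eq:accept}).

\medskip
By (\ref{eq:moment}), $\Lambda_1(\rho')$ and $\Lambda_2(\rho')$ are the first two moments of $H(W(t))$ under the measure $c^{-1}G(W(t))\,dF(t)$. This proves (iii). \hfill$\square$

\section{Proofs of the Theorems and of Proposition \ref{prop:approx}}

We use three standard facts (Rogers, 1967; Moschovakis, 2009).
\begin{itemize}
\item There is an effectively analytic set $V\subseteq[0,1]^2$ whose sections $V_\alpha$ include every analytic subset of $[0,1]$.
\item There is an effectively analytic set $A_1\subseteq[0,1]$ that is not Borel.
\item There is a $\Sigma^1_1$-complete set $E$ of positive integers. It is not arithmetical; in particular, it cannot be computed with an oracle for the halting problem.
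\end{itemize}
Define
\[
A_*=\tfrac14A_1\ \cup\ \Big\{\tfrac12+\sum_{i\in E'}4^{-i}\ \Big|\ E'\subseteq E\text{ finite}\Big\}.
\]
This set is effectively analytic and not Borel. Let $U_0=A_*$, let $U_\alpha=V_{2\alpha-1}$ for $\alpha\in[1/2,1]$, and let all other sections be empty. Then $U$ is effectively analytic. We apply Proposition \ref{prop:key} to this set.

\subsection{Proof of Theorem \ref{thm:main}}

Take $a,b\in\tilde X$. Given $A$, choose $\alpha$ with $U_\alpha=A$ and put $\rho_\lambda=\rho_{\alpha,\lambda}$. Statement (a)(i) is Proposition \ref{prop:key}(i).

Suppose that the restriction of $\rho_\lambda$ to $\M$ has a representation. The complete dataset $\rho'$ generated by that representation satisfies (H1). Since $\Lambda_1$ and $\Lambda_2$ involve only frequencies of $a$, we have $\Lambda_i(\rho')=\lambda^i$. The random variable in Proposition \ref{prop:key}(iii) then has mean $\lambda$ and variance zero. Hence $\lambda\in A$, which proves (a)(ii).

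For (b), the continuous distribution functions form a complete separable metric space under the supremum norm. Given the other shocks, the event that $x$ is chosen from $D$ is empty or a half-line in any one shock, or does not depend on it. Replacing the shocks one at a time therefore shows that
\begin{equation}\label{eq:lip}
\text{replacing $F$ by $F'$ changes each choice probability by at most }|X|\sup_t|F(t)-F'(t)| .
\end{equation}
For continuous $F$, (\ref{eq:iid}) is also continuous in $v$. Thus $\I(\M)$ is analytic. By (a), every analytic subset of $[0,1]$ is a continuous preimage of it, so it is complete analytic.

A pair $(v,F)$ can be coded by a rapidly converging sequence of rational vectors and rational piecewise linear distribution functions. The probabilities in (\ref{eq:iid}) are computable from the code, so the set of rational points of $\I(\M)$ is $\Sigma^1_1$. Finally, $i\in E$ if and only if $\lambda_i=1/2+4^{-i}$ lies in $A_*$. This holds if and only if the restriction of $\rho_{0,\lambda_i}$ lies in $\I(\M)$. The map $i\mapsto\rho_{0,\lambda_i}$ is computable, because $\rho_{0,\lambda}$ is a fixed polynomial with rational coefficients. \hfill$\square$

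\subsection{Proof of Theorem \ref{thm:bounds}}

Take $X$ and $\D_0$ from Proposition \ref{prop:key}, and let $\Lambda=\Lambda_1$. Given $A$, choose $\alpha$ with $U_\alpha=A$ and put $\rho_\lambda=\rho_{\alpha,\lambda}$. Let $\rho$ be the common restriction of these datasets to $\D_0$.

If $\lambda\in A$, then $\rho_\lambda\in\Gamma(\rho)$, with a regular representation, and $\Lambda(\rho_\lambda)=\lambda$. Every element of $\Gamma(\rho)$ satisfies (H2), so its value of $\Lambda$ is the mean of a random variable in $A$. The sharp bounds are therefore $\inf A$ and $\sup A$. If $\rho_\lambda\in\Gamma(\rho)$, the variance argument above gives $\lambda\in A$. This proves (a).

For (b), take $\alpha=0$. The dataset $\rho$ is rational. The set $\Gamma(\rho)$ is not Borel, because its preimage under $\lambda\mapsto\rho_\lambda$ is $A_*$. The sharp upper bound is
\[
\sup A_*=\tfrac12+\sum_{i\in E}4^{-i}.
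\]
Membership in $E$ can be computed from arbitrarily accurate approximations to this number. If it were the limit of a computable sequence, such approximations could be computed with an oracle for the halting problem. This contradicts the choice of $E$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:approx}}

Fix an integer $k>2|X|/\eta$. Consider shocks that are uniform on $k$ points $e_1<\dots<e_k$, and vectors $v$ for which the numbers $v_x+e_i$ are all distinct. The resulting dataset is rational and depends only on the order of these numbers. There are finitely many orders, and linear programming determines which are feasible. Each such dataset has an i.i.d.\ representation, obtained by spreading every atom over a short interval.

Given any $(v,F)$, choose $e_i$ with $F(e_i)=i/(k+1)$. The uniform distribution on these points is within $1/k$ of $F$ in the supremum norm. Perturb $v$ so that the numbers $v_x+e_i$ are distinct and the dataset changes by less than $\eta/2$. The argument for (\ref{eq:lip}) also applies to the discrete distribution, and bounds the remaining change by $|X|/k<\eta/2$. \hfill$\square$

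\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Babson, E., M. Duchin, A. Iseli, P. Poggi-Corradini, D. Thurston, and J. Tucker-Foltz (2024): ``Models of random spanning trees,'' arXiv preprint.

Block, H. D., and J. Marschak (1960): ``Random orderings and stochastic theories of responses,'' in {\it Contributions to Probability and Statistics}, Stanford University Press.

Chang, H., K. Saito, and M. Zhu (2026): ``Alternative computational formulations for testing discrete-choice random utility models: Half-space and network-flow formulations,'' arXiv:2611.19177.

Cooper, J. W., D. Kr\'al', and T. L. Martins (2018): ``Finitely forcible graph limits are universal,'' {\it Advances in Mathematics}, 340.

Falmagne, J.-C. (1978): ``A representation theorem for finite random scale systems,'' {\it Journal of Mathematical Psychology}, 18.

Fiorini, S. (2004): ``A short proof of a theorem of Falmagne,'' {\it Journal of Mathematical Psychology}, 48.

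Foreman, M., D. J. Rudolph, and B. Weiss (2011): ``The conjugacy problem in ergodic theory,'' {\it Annals of Mathematics}, 173.

Harel, D. (1986): ``Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness,'' {\it Journal of the ACM}, 33.

Hatami, H., and S. Norine (2011): ``Undecidability of linear inequalities in graph homomorphism densities,'' {\it Journal of the American Mathematical Society}, 24.

Kechris, A. S. (1995): {\it Classical Descriptive Set Theory}, Springer.

Kitamura, Y., and J. Stoye (2018): ``Nonparametric analysis of random utility models,'' {\it Econometrica}, 86.

Kitamura, Y., and J. Stoye (2019): ``Nonparametric counterfactuals in random utility models,'' arXiv:1902.08350.

Kono, H., K. Saito, and A. Sandroni (2023): ``Random utility with unobservable alternatives,'' arXiv:2302.03913.

Lov\'asz, L., and B. Szegedy (2011): ``Finitely forcible graphons,'' {\it Journal of Combinatorial Theory, Series B}, 101.

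Luce, R. D., and P. Suppes (1965): ``Preference, utility, and subjective probability,'' in {\it Handbook of Mathematical Psychology}, Vol.~3, Wiley.

Manski, C. F. (1975): ``Maximum score estimation of the stochastic utility model of choice,'' {\it Journal of Econometrics}, 3.

Manski, C. F. (2007): ``Partial identification of counterfactual choice probabilities,'' {\it International Economic Review}, 48.

McFadden, D., and M. K. Richter (1990): ``Stochastic rationality and revealed stochastic preference,'' in {\it Preferences, Uncertainty, and Optimality}, Westview Press.

Minsky, M. (1967): {\it Computation: Finite and Infinite Machines}, Prentice-Hall.

Moschovakis, Y. N. (2009): {\it Descriptive Set Theory}, 2nd ed., American Mathematical Society.

Rogers, H. (1967): {\it Theory of Recursive Functions and Effective Computability}, McGraw-Hill.

Sattath, S., and A. Tversky (1976): ``Unite and conquer: A multiplicative inequality for choice probabilities,'' {\it Econometrica}, 44.

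Scott, D. (1964): ``Measurement structures and linear inequalities,'' {\it Journal of Mathematical Psychology}, 1.

Scott, D., and P. Suppes (1958): ``Foundational aspects of theories of measurement,'' {\it Journal of Symbolic Logic}, 23.

Strzalecki, T. (2025): {\it Stochastic Choice Theory}, Cambridge University Press.

Thurstone, L. L. (1927): ``A law of comparative judgment,'' {\it Psychological Review}, 34.

Turansick, C. (2023): ``An alternative approach for nonparametric analysis of random utility models,'' arXiv:2303.14249.

Turvey, L. (2026): ``Permutations from ranking independent random variables,'' arXiv:2610.11895.

Yellott, J. I. (1977): ``The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution,'' {\it Journal of Mathematical Psychology}, 15.

\endgroup
\end{document}
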